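\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\Ind}{\mathrm{Ind}\mbox{-}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Fr}{Fra\"iss\'e}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sq}{Sq}

\title{\Fr's construction at uncountable cardinals:\\ necessary and sufficient conditions}
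\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the categories having a \Fr\ limit of length $\kappa$, and prove uniqueness and ultrahomogeneity with no assumption on colimits of short chains or on monomorphisms. The existence criterion reduces to chains of length less than $\kappa$ if and only if a square principle holds, namely Jensen's $\square_\lambda$ when $\kappa=\lambda^+$. For uniqueness and ultrahomogeneity the same role is played, when $\kappa^{<\kappa}=\kappa$, by approachability.
\end{abstract}

\section{An exact form of \Fr's theorem}

Our starting point is the categorical \Fr\ theorem of Caramello \cite[\S1]{Car}, which extends that of Droste and G\"obel \cite{DG}. It produces a homogeneous universal object when all chains of length less than $\kappa$ have cocones. It gives uniqueness and ultrahomogeneity among the colimits of continuous chains, provided that the morphisms between them are monic.

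The strongest later results known to us are in the final version of Kubi\'s's paper \cite{Kub}. The existence conditions are necessary for $\kappa\le\omega_1$. Continuity may be taken with respect to a quasi-limiting operator, or in a larger category with amalgamation, and without some such assumption uniqueness can fail.

Theorem \ref{exact} gives the exact condition for existence, and the exact condition for uniqueness to hold in all forcing extensions without new sequences of length less than $\kappa$. Theorem \ref{short} determines at which cardinals these conditions can be tested on chains of length less than $\kappa$. Along the way we show that the hypotheses of \cite{Car} do not guarantee the existence of any ultrahomogeneous universal object.

We begin with the terminology. Throughout, $\kappa$ is an infinite regular cardinal and $\C$ is a small category. Limit ordinals are non-zero, and `club' means closed and unbounded. We write AP and JEP for the amalgamation and joint embedding properties.

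An arrow $h$ \emph{absorbs} $f$ if $h=g\circ f$ for some $g$. A family $\F$ of arrows, with set of domains $\Dom\F$, is \emph{dominating} if every object has an arrow to an object of $\Dom\F$, and every arrow with domain in $\Dom\F$ is absorbed by a member of $\F$. We call $\C$ a \emph{$\kappa$-amalgamation category} if it has AP, JEP and a dominating family of cardinality at most $\kappa$.

A \emph{chain} $\vec x$ is a functor from an ordinal to $\C$, with objects $x_i$ and arrows $x_i^k$. It is \emph{short} if its length is less than $\kappa$, and $\C$ is \emph{$\kappa$-bounded} if every short chain, the empty one included, has a cocone. We write $x_{<\delta}$ for the colimit of $\vec x\res\delta$ in $[\C\op,\Set]$. Thus cocones over $\vec x\res\delta$ are arrows out of $x_{<\delta}$. A chain absorbs an arrow out of $x_i$ if some $x_i^k$ does.

As in \cite{Car}, we fix a full embedding $\C\to\D$ such that the $\kappa$-chains of $\C$ have colimits in $\D$, and these are preserved by $\D(a,-)$ for each $a\in\C$. Let $\D_\kappa$ be the full subcategory on these colimits. Since
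\[
\D(\varinjlim\vec u,\varinjlim\vec v)=\varprojlim\nolimits_\alpha\varinjlim\nolimits_\beta\C(u_\alpha,v_\beta),
\]
the category $\D_\kappa$ does not depend on $\D$, up to equivalence. We may therefore work with presheaves on $\C$.

\begin{definition}
An object $u$ of $\D$ is \emph{universal} if every $a\in\C$ has an arrow to $u$. It is \emph{homogeneous} if every arrow $a\to u$ extends along every arrow $a\to b$ of $\C$. It is \emph{ultrahomogeneous} if any two arrows $a\to u$, with $a\in\C$, differ by an automorphism of $u$. A \emph{$\kappa$-\Fr\ limit} of $\C$ is a homogeneous universal object of $\D_\kappa$.
\end{definition}

\begin{definition}
Two cocones $r,s$ in $\C$ over the same chain are \emph{amalgamable} if $f\circ r=g\circ s$ for some arrows $f,g$ of $\C$. A chain is a \emph{base} if it has a cocone in $\C$ and any two of its cocones are amalgamable. A $\kappa$-chain $\vec u$ is \emph{weakly continuous} if there is a club $E\subseteq\kappa$ such that $\vec u\res\delta$ is a base for every limit ordinal $\delta\in E$.
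\end{definition}

Under AP, amalgamability is an equivalence relation. Whether a chain is a base depends only on its colimit presheaf.

\begin{definition}
In the \emph{game of length $\eta$}, two players build a chain $\vec w$ in $\C$. At stage $i<\eta$ the player to move chooses a cocone over $\vec w\res i$, whose vertex becomes $w_i$. Odd moves at the odd stages. Even moves at all the others, including $0$ and the limits.

We call $\C$ \emph{generically $\eta$-bounded} if Even has a strategy which always provides her with a move. We call $\C$ \emph{generically $\eta$-continuous} if she has such a strategy which also makes $\vec w\res i$ a base for every limit $i<\eta$.
\end{definition}

This is a transfinite form of the Banach--Mazur game of \cite{KubW}, modelled on strategic closure in forcing.

\begin{theorem}\label{exact}
{\rm(a)} $\C$ has a $\kappa$-\Fr\ limit if and only if it is a generically $\kappa$-bounded $\kappa$-amalgamation category.

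{\rm(b)} If $\C$ has a $\kappa$-\Fr\ limit, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\C$ is generically $\kappa$-continuous;
\item[\rm(ii)] some $\kappa$-chain whose colimit is a $\kappa$-\Fr\ limit is weakly continuous;
\item[\rm(iii)] the $\kappa$-\Fr\ limit is unique up to isomorphism and ultrahomogeneous, and remains so in every forcing extension which adds no sequences of ordinals of length less than $\kappa$;
\item[\rm(iv)] the $\kappa$-\Fr\ limit is unique in every such extension;
\item[\rm(v)] every $\kappa$-chain whose colimit is a $\kappa$-\Fr\ limit is weakly continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\vec u$ be a $\kappa$-chain, with colimit $u$ and colimit arrows $j_\alpha$. We first establish five facts. Facts (2) and (5) are essentially in \cite{Car,Kub}.

\smallskip
(1) \emph{Every cocone from a short chain to $u$ factors through some $j_\alpha$. Two cocones over a short chain which have vertex $u_\alpha$ and are equalized by $j_\alpha$ are equalized by some $u_\alpha^\beta$.}

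This holds because $\kappa$-filtered colimits of sets commute with limits of size less than $\kappa$. Consequently, two cocones in $\C$ over a short chain are amalgamable whenever a single cocone to $u$ extends along both.

\smallskip
(2) \emph{If $u$ is a $\kappa$-\Fr\ limit, then $\C$ has AP and JEP, and $\vec u$ absorbs all arrows out of each $u_\alpha$. Conversely, if $\C$ has AP and JEP, and $\vec u$ absorbs all arrows out of $u_\alpha$ for unboundedly many $\alpha$, then $u$ is a $\kappa$-\Fr\ limit.}

Given $a\to b$ and $a\to c$, map $b$ to $u$, extend the resulting arrow $a\to u$ to $c$, and apply (1). This gives AP, and JEP is similar. To absorb $f:u_\alpha\to c$, extend $j_\alpha$ along $f$ and apply (1).

For the converse, factor a given arrow $a\to u$ through one of the stated $u_\alpha$, amalgamate with the given $a\to b$, and absorb the resulting arrow out of $u_\alpha$. This proves homogeneity. Universality follows in the same way from JEP.

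\smallskip
(3) \emph{If $u$ is homogeneous and the short chain $\vec x$ is a base, then every cocone from $\vec x$ to $u$ extends along every cocone $r$ over $\vec x$ in $\C$.}

Indeed, factor the first cocone through some $u_\alpha$, amalgamate with $r$, and extend $j_\alpha$ to the amalgam.

\smallskip
(4) Let $\vec w$ be a chain of length $i<\kappa$ with a cocone $p$ to $u$. Suppose that some stages $k<i$ are marked, and that $w_k=u_{\alpha_k}$ and $p_k=j_{\alpha_k}$ at those stages. By (1), for every sufficiently large $\alpha_i$, which we take above all the $\alpha_k$, there is a cocone $r$ from $\vec w$ to $u_{\alpha_i}$ with
\[
j_{\alpha_i}\circ r=p,\qquad r_k=u_{\alpha_k}^{\alpha_i}\quad\text{for all marked }k.
\]
We may then prolong $\vec w$ by $r$, put $p_i=j_{\alpha_i}$ and mark the stage $i$. We call this a \emph{return to $\vec u$} with index $\alpha_i$.

\emph{If the returns are cofinal in a limit ordinal $\lambda\le\kappa$, then $w_{<\lambda}\cong u_{<\delta}$, where $\delta$ is the supremum of their indices. For $\lambda=\kappa$ the isomorphism is induced by $p$.} Indeed, the two chains have a common cofinal subchain.

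\smallskip
(5) \emph{In a $\kappa$-amalgamation category, Odd has a strategy under which every completed play of length $\kappa$ has a $\kappa$-\Fr\ limit as its colimit.}

Let $\F$ be dominating with $|\F|\le\kappa$. Assign to each odd stage a pair $(k,f)\in\kappa\times\F$, so that every pair occurs unboundedly often. If $(k,f)$ is assigned to $i>k$ and $\dom f=w_k$, then Odd uses AP to make $w_k^i$ absorb $f$. In every case he composes further so that $w_i\in\Dom\F$. The play then absorbs all arrows out of its odd terms, and (2) applies.

\smallskip
Fact (5) proves the sufficiency in (a), and also (i)$\Rightarrow$(ii).

Suppose now that $u$ is a $\kappa$-\Fr\ limit. By (2), $\C$ has AP and JEP, and the arrows $u_\alpha^\beta$ form a dominating family. Even maintains a cocone from the play to $u$. She extends it by homogeneity after each move of Odd, and each of her own moves is a return to $\vec u$. This proves the necessity in (a). If a club $E$ witnesses the weak continuity of $\vec u$, she takes her indices in $E$, and (4) gives (ii)$\Rightarrow$(i).

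\smallskip
(ii)$\Rightarrow$(iii). Let $\vec u$ and $E$ be as just described. Let $v=\varinjlim\vec v$ be any $\kappa$-\Fr\ limit, and take arrows $\chi:a\to u$ and $\chi':a\to v$. We build a $\kappa$-chain $\vec w$ with cocones $p$ to $u$ and $q$ to $v$, starting from $w_0=a$, $p_0=\chi$ and $q_0=\chi'$.

At odd stages we return to $\vec v$ and extend $p$ by homogeneity. At even stages $i>0$ we return to $\vec u$ with index in $E$, and we must extend $q$. If $i$ is a successor, we use homogeneity. If $i$ is a limit, then $w_{<i}\cong u_{<\delta}$ for a limit $\delta\in E$. So $\vec w\res i$ is a base, and we apply (3) to $v$.

By (4), $p$ and $q$ induce isomorphisms $w_{<\kappa}\to u$ and $w_{<\kappa}\to v$. Thus $q\circ p^{-1}$ is an isomorphism carrying $\chi$ to $\chi'$. This proves uniqueness and, for $v=u$, ultrahomogeneity. In an extension of the stated kind, $\kappa$ is still regular and short chains acquire no new cocones. Hence (ii) persists, and the same argument applies there.

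\smallskip
The implications (iii)$\Rightarrow$(iv) and (v)$\Rightarrow$(ii) are trivial, so it remains to prove (iv)$\Rightarrow$(v). We may assume $\kappa>\omega$. Suppose that $u$ is a $\kappa$-\Fr\ limit and that
\[
S=\{\delta<\kappa:\delta\text{ is a limit and }\vec u\res\delta\text{ is not a base}\}
\]
is stationary. Let $P$ consist of the short chains of successor length, ordered by end-extension.

Every condition has a cocone to $u$, and by homogeneity this cocone extends to any stronger condition. An increasing sequence of fewer than $\kappa$ conditions with compatible cocones has a common extension, by (1). We can therefore meet fewer than $\kappa$ dense open sets one after another, so $P$ adds no sequences of length less than $\kappa$. By density and (2), the generic chain has length $\kappa$ and its colimit $v$ is a $\kappa$-\Fr\ limit. We show that there is no arrow $v\to u$, which refutes (iv).

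Suppose that a condition $x^0$ forces $\varphi:v\to u$. Build an increasing sequence of conditions $x^i$, $i<\kappa$, with compatible cocones to $u$. To obtain $x^{i+1}$, first extend $x^i$ so as to decide the restriction of $\varphi$ to the last object of $x^i$, and then return to $\vec u$. At a limit, take the union and return to $\vec u$. The suprema of the indices used before limit stages form a club. So for some limit $i$, the chain $\vec y=\bigcup_{k<i}x^k$ has colimit $u_{<\delta}$ with $\delta\in S$.

The decided values form a cocone $q$ from $\vec y$ to $u$ in the ground model. By (1) it factors through a cocone $r$ in $\C$. As $\vec y$ is not a base, some cocone $s$ over it is not amalgamable with $r$. But $\vec y$ followed by $s$ is a condition, and it forces that $q$ extends along $s$. This contradicts (1).
\end{proof}

\begin{remarks}
(a) Under our standing assumptions on the embedding, the theorem of \cite{Car} follows with both of its monomorphism hypotheses deleted. A $\kappa$-bounded category is generically $\kappa$-bounded, and under AP a chain with a colimit in $\C$ is a base. So a $\kappa$-\Fr\ limit presented by a continuous chain is ultrahomogeneous, and it is unique in the whole of $\D_\kappa$. The uniqueness assertion of \cite[Theorem 4.6]{Kub} follows too. There the short chains have colimits in a category with AP in which $\C$ is full and cofinal, so all of them are bases.

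(b) For $\kappa>\omega_1$, generic boundedness is strictly weaker than boundedness. Take the free abelian groups of rank less than $\kappa$, with split monomorphisms. The chain $(\mathbb Z^{(\alpha)})_{\alpha<\kappa}$ gives a $\kappa$-\Fr\ limit. A non-free strongly $\aleph_1$-free group of size $\aleph_1$ (see \cite{EM}) is the union of an $\omega_1$-chain without a cocone.

(c) The set $S$ in the proof is an analogue of Eklof's $\Gamma$-invariant \cite{EM}. Destroying an isomorphism at a point of such a set is an idea from Shelah's work on the Whitehead problem; compare also \cite{Sh81}.
\end{remarks}

Generic $\kappa$-boundedness passes to smaller cardinals, and the bound on a dominating family passes to larger ones. We deduce the following.

\begin{corollary}
The regular cardinals $\kappa$ for which $\C$ has a $\kappa$-\Fr\ limit form an interval of regular cardinals.\qed
\end{corollary}

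\section{The reduction to short chains}

In this section $\kappa$ is uncountable. Boundedness concerns only short chains, whereas the games in Theorem \ref{exact} have length $\kappa$. One would like to use only the games of length $\eta<\kappa$.

For forcing posets, Ishiu and Yoshinobu \cite{IY} showed that the corresponding reduction at $\lambda^+$ is equivalent to $\square_\lambda$. Yoshinobu \cite{Yos} obtained a companion result for approachability. Posets cannot serve as counterexamples here: a poset with JEP which is generically $\eta$-bounded for all $\eta<\kappa$ is already $\kappa$-bounded. The question is thus whether amalgamation makes the set-theoretic assumptions superfluous. We shall see that it does not.

For $K\subseteq\delta$, let $\acc K$ be the set of limit ordinals $\gamma<\delta$ with $\sup(K\cap\gamma)=\gamma$.

\begin{definition}
The principle $\Sq(\kappa)$ asserts that one can assign to each limit $\delta<\kappa$ a club $K_\delta\subseteq\delta$ and an ordinal $\eta_\delta$, with $\otp K_\delta<\eta_\delta<\kappa$, so that
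\[
K_\gamma=K_\delta\cap\gamma\quad\text{and}\quad\eta_\gamma=\eta_\delta\qquad\text{whenever }\gamma\in\acc K_\delta.
\]

A sequence $(a_\xi)_{\xi<\kappa}$ of bounded subsets of $\kappa$ \emph{approaches} a limit ordinal $\delta$ if $\cf\delta<\delta$ and some cofinal subset of $\delta$ of order type $\cf\delta$ has all its proper initial segments in $\{a_\xi:\xi<\delta\}$. Following Shelah \cite{Sh79}, we call $\kappa$ \emph{approachable} if some sequence approaches all members of a club.
\end{definition}

\begin{remarks}\label{principles}
(a) $\Sq(\lambda^+)$ is equivalent to $\square_\lambda$, which asks for clubs $K_\delta$ cohering as above with $\otp K_\delta\le\lambda$. In one direction take $\eta_\delta=\lambda+1$.

For the other, note first that for each $\eta<\lambda^+$ the limit ordinals $\rho\le\eta$ carry coherent clubs $D^\eta_\rho$ of order type at most $\lambda$. This is proved by induction on limit $\eta$. Take a club in $\eta$ of order type $\cf\eta$ containing $0$. Use its initial segments at $\eta$ and at its accumulation points, and use the induction hypothesis, cut down to the interval, between consecutive points. Now replace $K_\delta$ by the image of $D^{\eta_\delta}_{\otp K_\delta}$ under the increasing enumeration of $K_\delta$. The resulting clubs witness $\square_\lambda$.

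(b) If $\lambda^{<\lambda}=\lambda$ then $\lambda^+$ is approachable: enumerate its subsets of size less than $\lambda$. In particular $\omega_1$ is approachable. Both principles fail at a Mahlo cardinal. For $\Sq$, consider an uncountable regular $\delta$ closed under $\gamma\mapsto\eta_\gamma$.
\end{remarks}

The first lemma runs strategies along a coherent sequence, as in \cite{IY}.

\begin{lemma}\label{sqpos}
Assume $\Sq(\kappa)$. If a $\kappa$-amalgamation category is generically $\eta$-bounded for all $\eta<\kappa$, then it has a $\kappa$-\Fr\ limit.
\end{lemma}

\begin{proof}
Every $\omega$-chain $\vec x$ has a cocone. Indeed, in the game of length $\omega+1$, Odd can use JEP and then AP to obtain compatible arrows $x_n\to w_{2n+1}$, and Even's last move gives the cocone. The same therefore holds for all chains of countable cofinality.

Let $\sigma_\eta$ be a strategy witnessing generic $(\eta+\omega)$-boundedness. We construct a $\kappa$-chain $\vec u$, starting from any object. We use the strategy of fact (5) at odd stages and identities at even successor stages. It suffices to get through the limit stages.

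At each limit $\delta$ we define, together with $u_\delta$, a partial play $w^\delta$ following $\sigma_{\eta_\delta}$, whose last move is Even's and has vertex $u_\delta$. For $\gamma\in\acc K_\delta$ we require that $w^\delta$ extend $w^\gamma$, and that the arrow between their last objects be $u_\gamma^\delta$.

Suppose that $\acc K_\delta$ is unbounded in $\delta$. By coherence, the plays $w^\gamma$ for $\gamma\in\acc K_\delta$ extend one another and follow $\sigma_{\eta_\delta}$. Their union has colimit $u_{<\delta}$. Even's answer to it defines $u_\delta$ and $w^\delta$.

Otherwise $\cf\delta=\omega$, and we choose a cocone $u_{<\delta}\to c$. If $\acc K_\delta$ is non-empty, it has a largest element $\gamma$, and Odd prolongs $w^\gamma$ by $u_\gamma\to c$. If it is empty, we use JEP to arrange that Even's opening move has an arrow to $c$, and Odd plays that arrow. In both cases Even's answer $c\to u_\delta$ completes the step.

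The last move of $w^\delta$ is made at stage $2\cdot(1+\rho)$, where $\rho=\otp(\acc K_\delta)$. This is less than $\eta_\delta+\omega$, so the strategy always provides the answer required.
\end{proof}

\begin{lemma}\label{sqneg}
There is a $\kappa$-amalgamation category which is generically $\eta$-bounded for all $\eta<\kappa$, and which has a $\kappa$-\Fr\ limit only if $\Sq(\kappa)$ holds.
\end{lemma}

\begin{proof}
Let $L$ be a complete linear order, that is, one in which every subset has a supremum. Call $y$ an \emph{accumulation point} of $K\subseteq L$ if $\{z\in K:z<y\}$ is non-empty and has supremum $y$. The accumulation points of $L$ itself are its \emph{limit points}. Every other point, apart from the least, has an immediate predecessor.

A \emph{laddered order} is such an $L$ in which each limit point $x$ is given a well-ordered cofinal subset $K_x$ of $\{y:y<x\}$ and an ordinal $\eta_x$ with $\otp K_x<\eta_x<\kappa$. We require, for every accumulation point $y<x$ of $K_x$, that
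\[
y\in K_x,\qquad K_y=\{z\in K_x:z<y\},\qquad\eta_y=\eta_x.\tag{$*$}
\]
An arrow of laddered orders is a strictly increasing map $f$ which preserves all suprema, preserves and reflects limit points, and satisfies $K_{f(x)}=f[K_x]$ and $\eta_{f(x)}=\eta_x$. This defines a large category $\mathcal L$, in which the one-point order is initial. We treat arrows as inclusions when convenient.

\smallskip
(1) \emph{For an arrow $f:L\to L'$, the retraction $f^*(y)=\max\{x:f(x)\le y\}$ preserves suprema.}

The empty supremum is clear. Let $y=\sup Y$ with $Y\neq\emptyset$, put $x=\sup f^*[Y]$ and $x'=f^*(y)$, and suppose that $x<x'$. All members of $Y$ lie strictly below $f(x')\le y$. So $y=f(x')$ is a limit point, and hence so is $x'$. Choose $x<x''<x'$. Then $f(x'')<y$ is an upper bound of $Y$, a contradiction.

In particular, $L'$ is the ordered sum over $L$ of the fibres of $f^*$, and the fibre over $x$ is a complete order with least element $f(x)$.

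\smallskip
(2) \emph{Any set of arrows of $\mathcal L$ with a common domain can be amalgamated.}

Let the arrows be $L\subseteq L_\xi$ for $\xi<\theta$, with the $L_\xi$ disjoint outside $L$. Let $F_{\xi,x}$ be the fibre of $L_\xi$ over $x$. Let $F_x$ consist of $x$, followed by the blocks $F_{\xi,x}\setminus\{x\}$ arranged in \emph{decreasing} order of $\xi$. A subset of $F_x$ which meets some block meets a highest one, and has its supremum there. So $F_x$ is complete.

Let $L'$ be the ordered sum of the $F_x$ over $L$. Given a non-empty $Y\subseteq L'$, let $x$ be the supremum of its projection to $L$. Then $\sup Y$ is computed in $F_x$ if $Y$ meets $F_x$, and equals $x$ otherwise. The same description holds in $L_\xi$. Thus $L'$ is complete, and the inclusions $L_\xi\subseteq L'$ preserve suprema, hence limit points.

Suppose that $y\in L_\xi$ has an immediate predecessor in $L_\xi$. We check that it has one in $L'$. If $y\in L$, then $y$ has an immediate predecessor $x$ in $L$, and we take $\max F_x$. If $y$ lies in a block and is not its least element, its predecessor is unchanged. If $y$ is the least element of a block of $F_x$, we take the maximum of the non-empty block of least index greater than $\xi$, or $x$ if there is no such block.

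So the inclusions reflect limit points, and $L'$ inherits all its ladders from the $L_\xi$. Condition $(*)$ survives because suprema are preserved.

\smallskip
(3) \emph{For each $\eta<\kappa$, Even has a strategy $\sigma_\eta$ which always provides a move in the game of length $\eta$ in $\mathcal L$.}

She opens with the one-point order and plays identities at successor stages. At a limit stage $i<\eta$, she lets $L_i$ be the inverse limit of $(L_k)_{k<i}$ along the retractions. Its elements are threads $z=(z_k)_{k<i}$, and the coordinatewise order is linear. By (1), $L_i$ is complete, with suprema computed coordinatewise.

Each $L_k$ embeds in $L_i$ as the set of threads which are constant from $k$ onwards. This embedding preserves suprema, and its retraction is $z\mapsto z_k$. If $x\in L_k$ has an immediate predecessor, then its immediate predecessors in the $L_l$, for $k\le l<i$, determine a thread which immediately precedes $x$ in $L_i$. So the embeddings preserve and reflect limit points, and the old points keep their ladders.

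A new point $z$ is a thread which is not eventually constant. It is the supremum of the non-decreasing sequence $(z_k)_{k<i}$, all of whose terms are less than $z$. Put
\[
K_z=\{z_k:k<i\},\qquad\eta_z=\eta.
\]
Then $\otp K_z\le i<\eta$. Let $y<z$ be an accumulation point of $K_z$. The set $m=\{k:z_k<y\}$ is a limit ordinal less than $i$, and $(z_k)_{k<m}$ is not eventually constant. Even constructed $L_m$ by the same rule, so $z_m$ is the new point $(z_k)_{k<m}$ of $L_m$. Hence $z_m=y$, $K_y=\{z_k:k<m\}$ and $\eta_y=\eta$. This is $(*)$.

\smallskip
(4) We now cut $\mathcal L$ down. Define a continuous increasing sequence $(\C_\beta)_{\beta<\kappa}$ of small subcategories, not necessarily full, starting from the one-point order. Using (2), let $\C_{\beta+1}$ contain $\C_\beta$ and the following:
\begin{itemize}
\item an amalgam of every span in $\C_\beta$;
\item an object $d_\beta$, with an arrow to it from every object of $\C_\beta$;
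\item for each $\alpha<\beta$, an arrow $f_{\alpha\beta}$ out of $d_\alpha$ which absorbs, in $\C_{\beta+1}$, all arrows of $\C_\beta$ out of $d_\alpha$;
\item for each $\eta<\kappa$, the answers of $\sigma_\eta$ to all its positions lying in $\C_\beta$;
\item for each $L\in\C_\beta$, the arrow $L\to L+1$ adding a new greatest element.
\end{itemize}
The union $\C$ has AP and JEP, and the arrows $f_{\alpha\beta}$ form a dominating family of cardinality at most $\kappa$. By regularity, every short chain of $\C$ lies in some $\C_\beta$. So $\C$ is generically $\eta$-bounded for all $\eta<\kappa$.

\smallskip
(5) Suppose that the colimit of $\vec u$ is a $\kappa$-\Fr\ limit of $\C$. Let $U$ be the union of the linear orders $u_\alpha$. Since $\vec u$ absorbs the arrows $u_\alpha\to u_\alpha+1$, the order $U$ has no greatest element. Each subset of $U$ of size less than $\kappa$ lies in some $u_\alpha$, and its supremum there is its supremum in $U$. Hence there is a strictly increasing continuous map $e:\kappa\to U$.

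For a limit $\delta<\kappa$, work in a $u_\alpha$ containing $e[\delta+1]$, and put
\[
K'_\delta=\{\gamma<\delta:e(\gamma)\in K_{e(\delta)}\}.
\]
This set does not depend on $\alpha$, and its order type is less than $\eta_{e(\delta)}$. If $\gamma\in\acc K'_\delta$, then $(*)$ gives $\gamma\in K'_\delta$, $K'_\gamma=K'_\delta\cap\gamma$ and $\eta_{e(\gamma)}=\eta_{e(\delta)}$.

If $\cf\delta>\omega$, then $K'_\delta$ is unbounded in $\delta$. Indeed, starting from any $\gamma_0<\delta$, choose $\gamma_0<\gamma_1<\cdots$ below $\delta$ with a point of $K_{e(\delta)}$ between $e(\gamma_n)$ and $e(\gamma_{n+1})$. Then $\sup_n\gamma_n\in K'_\delta$ by $(*)$.

Assign to $\delta$ the pair $(K'_\delta,\eta_{e(\delta)})$ if $K'_\delta$ is unbounded in $\delta$. Otherwise assign a cofinal subset of order type $\omega$ and the ordinal $\omega+1$. Accumulation points occur only in the first case, and they themselves fall under the first case. So this assignment witnesses $\Sq(\kappa)$.
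\end{proof}

We turn to uniqueness. The use of approachability to keep a transfinite construction inside an elementary submodel is due to Shelah \cite{Sh79}.

\begin{lemma}\label{appos}
Let $\kappa$ be approachable. If a $\kappa$-amalgamation category $\C$ is generically $\eta$-continuous for all $\eta<\kappa$, then it has a $\kappa$-\Fr\ limit presented by a weakly continuous chain.
\end{lemma}

\begin{proof}
Any family of fewer than $\kappa$ arrows out of an object $a$ is absorbed by a single arrow. Indeed, in a sufficiently long game Odd can map $a$ into the play, and then amalgamate one of the arrows at each of his moves.

Let $\F=\{f_\xi:\xi<\kappa\}$ be dominating. For infinite regular $\lambda<\kappa$, let $\sigma_\lambda$ witness generic $(\lambda+1)$-continuity. Let $(a_\xi)$ approach all members of the club $E$. Fix a large regular $\theta$ and a well-ordering of $H(\theta)$. All choices in the recursions below are the least possible in this well-ordering.

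Take a continuous increasing sequence $(M_i)_{i<\kappa}$ of elementary submodels of $H(\theta)$ with its well-ordering, each of size less than $\kappa$ and containing the above data as elements, such that
\[
\delta_i:=M_i\cap\kappa\in\kappa,\qquad(M_k)_{k\le i}\in M_{i+1}.
\]
The sequence $(\delta_i)$ is strictly increasing and continuous, and it lies in $E$.

Define $\vec u$ recursively, starting from any object. At a successor stage choose $u_i^{i+1}$, with $u_{i+1}\in\Dom\F$, so that $u_k^{i+1}$ absorbs $f_\xi$ whenever $k\le i$, $\xi<\delta_i$ and $\dom f_\xi=u_k$. This is possible by AP and the first paragraph. At a limit stage choose a cocone. We show by induction on limit $i$ that $\vec u\res i$ is a base. It follows that the recursion never stops, and fact (2) in the proof of Theorem \ref{exact} then gives the lemma.

Put $M=M_i$, $\delta=\delta_i$ and $\lambda=\cf i=\cf\delta$. Since $\lambda<\delta$, we have $\sigma_\lambda\in M$. Every proper initial segment of $\vec u\res i$ also belongs to $M$. We claim:
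\[
\vec u\res i\text{ absorbs every arrow }f\in M\text{ out of any }u_k,\ k<i.\tag{$\dagger$}
\]
By AP and domination there is a $\xi$ such that $\dom f_\xi=u_{k+1}$ and $f_\xi\circ u_k^{k+1}$ absorbs $f$. By elementarity we may take $\xi<\delta$. Then $\xi<\delta_l$ for some $l$ with $k<l<i$, and $u_k^{l+1}$ absorbs $f$.

Let $(\alpha_n)_{n<\lambda}$ enumerate a cofinal subset of $\delta$ whose proper initial segments are among the $a_\xi$ with $\xi<\delta$. These segments belong to $M$. We construct a play $\vec w$ in which Even follows $\sigma_\lambda$. At an odd stage $n$, Odd moves to an object $w_n=u_{k_n}$, with $k_n<i$, in such a way that
\[
\delta_{k_n}>\alpha_n,\qquad k_n>k_m\quad\text{and}\quad w_m^n=u_{k_m}^{k_n}\quad\text{for all odd }m<n.
\]

We check that he can do so at stage $n=n'+1$. The earlier $k_m$ are bounded by some $l<i$, because $n<\cf i$. The play so far is therefore definable from $\sigma_\lambda$, $(\alpha_m)_{m<n}$, $\vec u\res(l+1)$ and $(\delta_k)_{k\le l}$, and so it belongs to $M$. It suffices to find $k<i$, at least as large as all earlier $k_m$, and arrows $t:u_k\to d$ and $s:w_{n'}\to d$ in $M$ such that
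\[
s\circ w_m^{n'}=t\circ u_{k_m}^k\qquad\text{for all odd }m<n'.
\]
For then $(\dagger)$ gives $g\circ t=u_k^{k_n}$ with $k_n<i$ as large as we wish, and $g\circ s$ is a suitable move.

If $n'=0$, use JEP in $M$, with $k=0$. If $n'=m+1$, take $k=k_m$, $t=w_m^{n'}$ and $s=1$. If $n'$ is a limit, let $k<i$ be the supremum of the earlier $k_m$. Then $w_{<n'}\cong u_{<k}$, and $\vec u\res k$ is a base by the induction hypothesis. Its cocones to $w_{n'}$ and to $u_k$ can thus be amalgamated, and by elementarity this can be done in $M$.

The $k_n$ are cofinal in $i$, so $w_{<\lambda}\cong u_{<i}$. By the choice of $\sigma_\lambda$, the chain $\vec u\res i$ is a base.
\end{proof}

The next example codes cosets of abelian groups into objects. Related codings appear in \cite{SV}.

\begin{lemma}\label{torsor}
Let $S\subseteq\kappa$ be a stationary set of limit ordinals. There is a $\kappa$-bounded $\kappa$-amalgamation category $\C_S$, whose objects are the ordinals less than $\kappa$ and which has an arrow $\alpha\to\beta$ exactly when $\alpha\le\beta$, such that:
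\begin{enumerate}
\item[\rm(a)] a non-empty chain whose objects have a non-attained supremum $\delta<\kappa$ is a base if and only if $\delta\notin S$;
\item[\rm(b)] all arrows of $\Ind\C_S$ are monic;
\item[\rm(c)] there are exactly $2^\kappa$ non-isomorphic $\kappa$-\Fr\ limits, and no universal object of $\Ind\C_S$ is ultrahomogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the $\mathbb F_2$-vector space of functions $S\to\mathbb F_2$ with support bounded in $\kappa$. For $\alpha\le\kappa$ put $B_\alpha=W^\alpha\times\mathbb F_2$, with restriction maps $(f,\varepsilon)\res\gamma=(f\res\gamma,\varepsilon)$. For each $\delta\in S$ fix an ultrafilter $\mathcal U_\delta$ on $\delta$ containing the non-empty final segments. For $\alpha\ge\delta$ define a linear form on $B_\alpha$ by
\[
\pi_\delta(f,\varepsilon)=\varepsilon+\lim_{\xi\to\mathcal U_\delta}f(\xi)(\delta).
\]
For $g:S\to\mathbb F_2$ and $\alpha<\kappa$, let
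\[
X_g(\alpha)=\{b\in B_\alpha:\pi_\delta(b)=g(\delta)\text{ for all }\delta\in S,\ \delta\le\alpha\},
\]
and put $A_\alpha=X_0(\alpha)$.

The restrictions $X_g(\beta)\to X_g(\alpha)$ are surjective. To extend $(f,\varepsilon)$, let $f$ take on $[\alpha,\beta)$ a constant value which agrees with $g+\varepsilon$ on $S\cap(\beta+1)$. As $X_g(0)=\mathbb F_2$, every $X_g(\alpha)$ is a coset of $A_\alpha$.

For $\alpha\le\beta$, let the arrows $\alpha\to\beta$ of $\C_S$ be the elements of $A_\alpha$. The composite of $a:\alpha\to\beta$ and $a':\beta\to\gamma$ is $a+a'\res\alpha$. Then $X_g$ is a presheaf, on which $a$ acts by $b\mapsto a+b\res\alpha$. It is universal and homogeneous, by the surjectivity just proved.

\smallskip
\emph{Every non-empty chain has a cocone to some $X_g$.} Let the chain have objects $\alpha_i$ and arrows $a_{ik}$. For a coordinate $\xi$ of $B_{\alpha_i}$, the coordinate $\mathbb F_2$ included, put $b_i(\xi)=a_{mi}(\xi)$, where $m$ is least such that $\xi$ is a coordinate of $B_{\alpha_m}$. Then
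\[
a_{ik}=b_i+b_k\res\alpha_i.
\]
Hence $\pi_\delta(b_i)$ does not depend on $i$, as long as $\alpha_i\ge\delta$. So the $b_i$ form a cocone to some $X_g$.

If the $\alpha_i$ are bounded by $\beta<\kappa$, choose $c\in X_g(\beta)$. The arrows $b_i+c\res\alpha_i$ form a cocone to $\beta$. In particular $\C_S$ is $\kappa$-bounded.

\smallskip
(a) Let $(c_i)$ and $(c'_i)$ be cocones over such a chain. The sums $c_i+c'_i$ are the restrictions of one element $t\in B_\delta$, and $\pi_\gamma(t)=0$ for all $\gamma\in S\cap\delta$. Every $t$ with this property arises from a pair of cocones. By the surjectivity of the restrictions, the two cocones are amalgamable exactly when $t\in A_\delta$. This is automatic if $\delta\notin S$. If $\delta\in S$, it fails for $t\in X_g(\delta)$, where $g$ is the characteristic function of $\{\delta\}$.

\smallskip
(b) The value at $\alpha$ of a representable presheaf is empty or a torsor under $A_\alpha=\Aut(\alpha)$. The same then holds for filtered colimits of representables. Equivariant maps between such sets are injective.

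\smallskip
(c) Let $X$ be a presheaf all of whose values are torsors, and choose $y_\alpha\in X(\alpha)$ for each $\alpha$. For $\alpha\le\beta$, the element $y_\beta$ induces a bijection $\C_S(\alpha,\beta)\to X(\alpha)$. The preimages of the $y_\alpha$ form a $\kappa$-chain with colimit $X$.

Thus each $X_g$ is a $\kappa$-\Fr\ limit, and $\C_S$ is a $\kappa$-amalgamation category by Theorem \ref{exact}. Moreover, every universal ind-object is the colimit of a chain. It therefore maps to some $X_g$, and this map is an isomorphism because its components are maps of torsors.

The components of an arrow $X_g\to X_{g'}$ are translations. By naturality they are given by the restrictions of a single $t=(f,\varepsilon)\in B_\kappa$, and $\pi_\delta(t)=g(\delta)+g'(\delta)$ for all $\delta\in S$. For club many $\delta$, the supports of all $f(\xi)$ with $\xi<\delta$ are contained in $\delta$. For such $\delta\in S$ we obtain
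\[
g(\delta)+g'(\delta)=\varepsilon.
\]
If $g=g'$, this forces $\varepsilon=0$. So no automorphism exchanges the two elements of $X_g(0)$, and $X_g$ is not ultrahomogeneous.

Finally, by Solovay's theorem \cite{Jech}, $S$ splits into $\kappa$ stationary sets. Consider the $2^\kappa$ functions $g$ which are constant on each piece and zero on the first. The displayed equation shows that the corresponding $X_g$ are pairwise non-isomorphic.
\end{proof}

We can now answer the question raised at the start of the section.

\begin{theorem}\label{short}
Let $\kappa$ be an uncountable regular cardinal.

{\rm(a)} The following statement is equivalent to $\Sq(\kappa)$, and hence to $\square_\lambda$ when $\kappa=\lambda^+$: a category has a $\kappa$-\Fr\ limit if and only if it is a $\kappa$-amalgamation category which is generically $\eta$-bounded for all $\eta<\kappa$.

{\rm(b)} If $\kappa$ is approachable, then every $\kappa$-amalgamation category which is generically $\eta$-continuous for all $\eta<\kappa$ has a unique $\kappa$-\Fr\ limit, and this limit is ultrahomogeneous.

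{\rm(c)} If $\kappa^{<\kappa}=\kappa$ and $\kappa$ is not approachable, then there is a $\kappa$-bounded $\kappa$-amalgamation category, generically $\eta$-continuous for all $\eta<\kappa$, which has $2^\kappa$ non-isomorphic $\kappa$-\Fr\ limits, none of them ultrahomogeneous.
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{exact}(a), Lemmas \ref{sqpos} and \ref{sqneg}, and Remarks \ref{principles}. Part (b) follows from Lemma \ref{appos} and Theorem \ref{exact}(b).

For (c), let $(a_\xi)_{\xi<\kappa}$ enumerate all bounded subsets of $\kappa$ without repetition. The set $S$ of limit ordinals which it does not approach is stationary. By Lemma \ref{torsor}, it suffices to show that $\C_S$ is generically $\eta$-continuous for each $\eta<\kappa$.

For each limit $i<\eta$, fix a cofinal set $e_i\subseteq i$ of even ordinals, of order type $\cf i$. At stage $k$, Even moves to an ordinal $\alpha_k$ which exceeds $\eta$, all earlier moves, and the indices of the sets
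\[
\{\alpha_m:m\in e_i\cap k\}\qquad(i<\eta\text{ a limit}).
\]
She can do so because $\C_S$ is $\kappa$-bounded. At a limit stage $i$, the supremum $\delta$ of the earlier moves is not attained, and $\cf\delta=\cf i<\delta$. The set $\{\alpha_m:m\in e_i\}$ witnesses that $\delta$ is approached. Hence $\delta\notin S$, and the chain played so far is a base.
\end{proof}

\begin{remarks}
(a) The failure of $\square_{\omega_1}$ is equiconsistent with a Mahlo cardinal (Jensen and Solovay; see \cite{Jech}). The same is therefore true of the failure, at $\omega_2$, of the criterion in Theorem \ref{short}(a). That part of the theorem uses no cardinal arithmetic. We have proved the necessity of approachability only when $\kappa^{<\kappa}=\kappa$.

(b) At every uncountable regular $\kappa$, the categories $\C_S$ satisfy all the hypotheses of the theorem of \cite{Car}, including those on monomorphisms. Thus those hypotheses do not yield an ultrahomogeneous universal object, even in the whole ind-completion.

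(c) The forcing extensions cannot be omitted from condition (iv) of Theorem \ref{exact}. In Lemma \ref{torsor}, replace $W$ by the space of all functions $S\to\mathbb F_2$. Part (a) and the description of the limits are unchanged, so condition (v) fails. But translation by $(f,0)$, where $f$ is constant with value $g$, is now an isomorphism $X_0\to X_g$. So the $\kappa$-\Fr\ limit is unique.
\end{remarks}

\section{The topos-theoretic counterpart}

Suppose that $\C$ has a $\kappa$-\Fr\ limit. Let $\E=\Sh(\C\op,J_{at})$ be the topos of sheaves for the atomic topology, and let $l(c)$ be the sheaf associated with $\C(c,-)$. Bases have an intrinsic description in $\E$.

\begin{lemma}\label{atom}
A short chain $\vec x$ in $\C$ is a base if and only if $\varprojlim l(x_i)$ is an atom of $\E$.
\end{lemma}

\begin{proof}
Fewer than $\kappa$ arrows out of one object can be amalgamated, by mapping their codomains compatibly to the \Fr\ limit. So the covering sieves are closed under intersections of size less than $\kappa$. The plus construction is then a $\kappa$-filtered colimit of limit-preserving functors, and sheafification preserves limits of size less than $\kappa$.

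Hence $\varprojlim l(x_i)$ is the sheaf associated with the functor of cocones over $\vec x$. This functor is the coproduct of its amalgamability classes. Every non-empty subfunctor of a class is dense in it, and the empty subfunctor is closed. So each class has an atom as its associated sheaf.
\end{proof}

We use the representation theorem of \cite[\S3]{TGT}. It states that if $\C$ is non-empty with AP and JEP, and $u\in\Ind\C$ is universal and ultrahomogeneous, then $\E\simeq\Cont(\Aut u)$. Here the stabilizers of the arrows $c\to u$ form a base of neighbourhoods of the identity.

\begin{theorem}
Among the categories having a $\kappa$-\Fr\ limit, generic $\kappa$-continuity depends only on the topos $\E$. When it holds,
\[
\E\simeq\Cont(\Aut u)
\]
for the unique $\kappa$-\Fr\ limit $u$. In contrast, $\Sh(\C_S\op,J_{at})$ is not equivalent to $\Cont(G)$ for any topological group $G$.
\end{theorem}

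\begin{proof}
Let $\mathcal A$ be the opposite of the essentially small category of atoms of $\E$. It has AP, because arrows between atoms are epimorphisms and non-zero objects contain atoms. It has JEP, because $\C$ does and every atom is covered by some $l(c)$.

Let $\vec u$ present a $\kappa$-\Fr\ limit of $\C$. Given an atom $A$ and an arrow $A\to l(u_\alpha)$ in $\E$, there is an arrow $l(c)\to A$ for which the composite has the form $l(f)$. Since $\vec u$ absorbs $f$, the chain $l\vec u$ presents a $\kappa$-\Fr\ limit of $\mathcal A$.

Cocones in $\mathcal A$ over $l\vec u\res\delta$ are arrows from atoms to $\varprojlim_{\alpha<\delta}l(u_\alpha)$. Two of them are amalgamable exactly when they have the same image. By Lemma \ref{atom}, $\vec u$ is therefore weakly continuous if and only if $l\vec u$ is. By Theorem \ref{exact}(b), $\C$ is generically $\kappa$-continuous if and only if $\mathcal A$ is. This proves the first assertion. The second follows from Theorem \ref{exact}(b) and the representation theorem.

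Finally, suppose that $\Sh(\C_S\op,J_{at})\simeq\Cont(G)$. The forgetful point corresponds to an ind-object $X$, where $X(c)$ is the underlying set of the atom $l(c)$. The group $G$ acts on $X$ by automorphisms, and transitively on each of the non-empty sets $X(c)$. So $X$ is universal and ultrahomogeneous, contrary to Lemma \ref{torsor}.
\end{proof}

\end{document}
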